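\documentclass{article}
\usepackage{amssymb,amsmath,esint}
\usepackage[margin=1in]{geometry}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Hypothesis}[Lemma]{Hypothesis}
\newenvironment{Proof}{\begin{trivlist}\item[]{\bf Proof. }}%
 {\hspace*{\fill}$\rule{.4\baselineskip}{.4\baselineskip}$\end{trivlist}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\en}{\mathfrak{e}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rmO}{\mathrm{O}}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
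{\Large\bf Striped Phases in a Gas of Impurities}\\[0.15in]
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
\noindent
We study the Swift-Hohenberg equation with weak, localized impurities of generic shape, scattered at positive density. In dimensions one and two, we prove that all ground states have the same local statistics. Planar ground states are therefore statistically isotropic, and there is no first-order transition between patterns. In dimensions up to four, no local observable of a ground state has a Bragg peak. These results hold for all parameter values and for arbitrarily small strength and density of the impurities. The main ingredient is a switch, assembled from impurities, that detects quantities such as orientation which are not conjugate to the disorder. For Gaussian additive forcing, we also bound the energy cost of translational order from below, with the exponent predicted by Larkin.
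\end{abstract}

{\small {\bf Running head:} Stripes in a gas of impurities}

\section{Introduction}

This paper is about the fate of a periodic pattern when impurities are spread through the whole medium. Our model is the Swift-Hohenberg equation
\begin{equation}\label{e:sh}
u_t=-(1+\Delta)^2u+\mu u+bu^2-u^3+\eps g(x,u),\qquad x\in\R^d,
\end{equation}
which, for $\eps=0$ and suitable $\mu$ and $b$, possesses stripes and hexagons. Jaramillo, Scheel, and Wu \cite{jsw} computed the jumps in phase and wavenumber that one localized impurity $g$ causes when $d=1$, and named higher dimensions as a further goal. A large sample contains many impurities, each of which prefers its own phase. The question is then whether the phase and the orientation of the pattern remain defined over large distances.

There is a classical prediction. Shifting a pattern inside a region of diameter $L$ costs elastic energy of order $L^{d-2}$. Rotating it, or exchanging it for another pattern, costs at most $L^{d-1}$. The impurities in the region offer a random gain of order $L^{d/2}$. One therefore expects that translational order is lost for $d\leq4$ \cite{larkin,im}, and that orientational order and first-order transitions are lost for $d\leq 2$ \cite{iw,rt,ntk}. We prove these statements for the ground states of \eqref{e:sh}. For $d\leq2$ we prove more: no local statistic whatsoever distinguishes two ground states.

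The closest rigorous work is that of Aizenman and Wehr \cite{aw} on lattice spin systems, made quantitative by Dario, Harel, and Peled \cite{dhp}. It controls the observable that is conjugate to the disorder, that is, the one multiplied by the random variables. In dimensions three and four it uses an internal symmetry of the spins. Statements about the whole state have been deduced from it by monotonicity, for the Ising model \cite{aw}, the Allen-Cahn energy \cite{do}, and the hard-core lattice gas \cite{achp}. We are not aware of such results for a pattern-forming equation.

Three features set \eqref{e:sh} apart. First, it has no comparison principle. Second, the broken symmetries act on space. Third, and most seriously, $g$ only sees the values $u(x)$, and these have the same distribution for stripes of all orientations. In physical arguments, a random field acting on the orientation is generated by groups of impurities; see for instance \cite{ksvn}.

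Technically, we proceed in two steps. We first show that the mean energy needed to insert a cluster of impurities is the same in competing states. This step follows the strategy of \cite{aw}, combined with two-sided deformations of space as in \cite{fp}. The second step is the new one. A suitable cluster forces the graph of $u$ into a union of finitely many prescribed graphs. Since the energy is of second order, $u$ cannot pass from one of them to another where they cross. The cluster thus acts as a switch between entire local patterns, and its insertion energy reveals the law of $u$. At no point do we need to know the ground states for $\eps=0$.

\paragraph{Notations.} We write $B_R(x)$ for balls, $B_R=B_R(0)$, $Q_L=[-L/2,L/2]^d$, and $\fint$ for averages. The pairing in $L^2$ is $\langle\cdot,\cdot\rangle$, expectation is $\E$, and $C_0$ denotes continuous functions vanishing at the boundary and at infinity. Constants $c,C,p$ are deterministic, may change from line to line, and do not depend on the lengths $L$ and $N$ used below. Throughout, $1\leq d\leq 4$, $\mu,b\in\R$, and $\eps>0$.

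\paragraph{Outline.} Section \ref{s:2} contains the main results. Section \ref{s:3} reduces them to problems on large tori, and Section \ref{s:4} compares states through their insertion energies. The theorems are proved in Section \ref{s:5}. Section \ref{s:6} discusses what remains open, and the appendix proves an a priori estimate.

\section{Main Results}\label{s:2}

We begin with the impurities. Fix functions $G_n\in C_c^\infty(B_1\times\R)$, $n\in\N$, with $\sum_n\|G_n\|_{C^3}<\infty$, whose span is dense in $C_0(B_1\times\R)$.

\begin{Hypothesis}[Gas of impurities]\label{h:p}
The inhomogeneity is
\[
g(x,u)=-\sum_j\partial_uG^j(x-x_j,u),\qquad G^j(x,u)=\sum_n a_{jn}G_n(O_jx,u).
\]
Here $\{x_j\}$ is a Poisson process of constant positive intensity, the $a_{jn}$ are uniform on $[-1,1]$, the $O_j$ are uniform on the orthogonal group, and all of these are independent.
\end{Hypothesis}

The shape $G_1$ is arbitrary, and the remaining $G_n$ may be as small as one likes. They model imperfections that differ from one impurity to the next. For a quantitative result, we also consider the classical random field.

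\begin{Hypothesis}[Gaussian forcing]\label{h:g}
We have $\eps\leq 1$ and $g(x,u)=-(\rho*\xi)(x)$, where $\xi$ is white noise and $\rho\in C_c^\infty(B_1)$ is radial.
\end{Hypothesis}

In both cases, \eqref{e:sh} is the gradient flow for the energy density
\[
\en[u]=\tfrac12(u+\Delta u)^2+W(u)+V(x,u),\quad W(u)=-\tfrac\mu2u^2-\tfrac b3u^3+\tfrac14u^4,\quad V(x,u)=-\eps\int_0^ug(x,s)\,\rmd s.
\]
A \emph{ground state} is a function $u\in H^2_{\rm loc}(\R^d)$ with $\int(\en[u+w]-\en[u])\geq0$ for all compactly supported $w\in H^2$. Ground states are stationary solutions of \eqref{e:sh}. The mean energy of any $u\in H^2_{\rm loc}$ is
\[
e(u)=\limsup_{R\to\infty}\fint_{B_R}\en[u].
\]

\begin{Lemma}[Minimal energy]\label{l:gs}
Assume Hypothesis \ref{h:p} or \ref{h:g}. There is a deterministic number $e_*$ such that, almost surely, $e(u)\geq e_*$ for all $u$, ground states exist, and every ground state has $e(u)=e_*$.
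\end{Lemma}

An \emph{observable} is a function $\Phi(u)=\phi(\langle f_1,u\rangle,\ldots,\langle f_m,u\rangle)$ with $f_i\in C_c(\R^d)$ and $\phi$ Lipschitz. It defines the field $\Phi_u(y)=\Phi(u(y+\cdot))$. We measure the order of a field $f$ at the wave vector $k$ by the \emph{Bragg amplitude}
\[
\beta(k,f)=\limsup_{\ell\to\infty}\,\limsup_{R\to\infty}\fint_{B_R}\Big|\fint_{B_\ell(x)}\rme^{-\rmi k\cdot y}f(y)\,\rmd y\Big|\,\rmd x.
\]
For fields of bounded mean square, $\beta$ dominates $\limsup_R|\fint_{B_R}\rme^{-\rmi k\cdot y}f|$. It also detects patterns whose phase drifts slowly.

\begin{Theorem}[Unique statistics]\label{t:1}
Assume Hypothesis \ref{h:p} and $d\leq2$. There is a deterministic probability measure $\nu$ on $C^1(\R^d)$, invariant under all Euclidean motions, such that, almost surely, every ground state $u$ satisfies
\[
\fint_{B_R}\delta_{u(y+\cdot)}\,\rmd y\longrightarrow\nu\qquad\text{weakly, as }R\to\infty.
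\]
Moreover, for every observable $\Phi$ and every $\eta>0$ there is $\delta>0$ such that, almost surely, all $u\in H^2_{\rm loc}$ with $e(u)\leq e_*+\delta$ satisfy
\begin{equation}\label{e:t1}
\beta\big(0,\Phi_u-\nu(\Phi)\big)\leq\eta.
\end{equation}
\end{Theorem}

\begin{Theorem}[Absence of Bragg peaks]\label{t:2}
Assume Hypothesis \ref{h:p} and $d\leq4$. For every observable $\Phi$, every compact $\Sigma\subset\R^d\setminus\{0\}$, and every $\eta>0$ there is $\delta>0$ such that, almost surely, all $u$ with $e(u)\leq e_*+\delta$ satisfy $\beta(k,\Phi_u)\leq\eta$ for all $k\in\Sigma$. In particular, almost surely, $\beta(k,u)=0$ for all ground states $u$ and all $k\neq0$.
\end{Theorem}

\begin{Theorem}[Energy cost of order]\label{t:3}
Assume Hypothesis \ref{h:g} and $d\in\{2,3\}$. Let $\Sigma$ be a compact set of nonzero wave vectors on which $\hat\rho$ does not vanish. There is $c>0$, independent of $\eps$, such that, almost surely, for all $u$ and all $k\in\Sigma$,
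\[
e(u)-e_*\geq\min\Big\{1,\;c\,\big(\eps\,\beta(k,u)^2\big)^{4/(4-d)}\Big\}.
\]
\end{Theorem}

The power $\eps^{4/(4-d)}$ is the inverse square of the length at which $L^{d-2}$ and $\eps L^{d/2}$ balance \cite{larkin}. Note that the ground states are not trivial: for $\mu>0$, testing with a multiple of $\cos x_1$ gives $e_*\leq-\mu^2/6$. Note also that $\eps\neq0$ is essential. For $\eps=b=0$, $0<\mu<1$, and $d=1$, the minimal mean energy is attained by a periodic function \cite{lm}, which cannot be constant.

\begin{Corollary}[Isotropy and rounding]
Assume Hypothesis \ref{h:p} and $d=2$. Almost surely, every ground state satisfies
\[
\lim_{R\to\infty}\fint_{B_R}(\partial_1u+\rmi\partial_2u)^m=0\qquad\text{for all }m\geq1,
\]
and its spatial covariance function is radial and tends to zero at infinity. The measure $\nu$ depends continuously on $(\mu,b)$, and $e_*$ is a $C^1$-function of $(\mu,b)$.
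\end{Corollary}

The cases $m=2$ and $m=6$ exclude the orientational order of stripes and of hexagons.

\begin{Proof}
Lemma \ref{l:ap} below bounds all moments of $u$ and $\nabla u$, so averages of polynomials converge to their $\nu$-expectations. A rotation by $\vartheta$ multiplies $\nu((\partial_1u+\rmi\partial_2u)^m)$ by $\rme^{\rmi m\vartheta}$, which gives the first claim. The covariance is the Fourier transform of a finite, rotation invariant measure. By \eqref{e:t1} with $\Phi$ linear, this measure has no atom at the origin. The covariance is thus a mixture of Bessel functions $J_0(r|x|)$ with $r>0$, and it decays.

Ground states for $(\mu',b')$ have mean energy $e_*+\rmO(|\mu-\mu'|+|b-b'|)$ with respect to the parameters $(\mu,b)$. Hence \eqref{e:t1} and tightness give continuity of $\nu$. Finally, $e_*$ is concave and has the continuous supergradient $-(\nu(u(0)^2)/2,\nu(u(0)^3)/3)$.
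\end{Proof}

\section{Energy estimates in finite volume}\label{s:3}

The results in this section hold under either hypothesis. We write $\omega$ for the disorder, that is, for the marked Poisson process or the white noise. Under Hypothesis \ref{h:g}, the constants are uniform in $\eps$.

\subsection{Local bounds and periodic problems}

\paragraph{Local bounds.}
For a bounded set $B$, let $K_B=1+\sup_{x\in B,u\in\R}|\partial_uV(x,u)|$, and let $K(x)=K_{B_2(x)}$. These random variables have finite moments of all orders. With $q[u]=1+(\Delta u)^2+u^4$, we have
\begin{equation}\label{e:coer}
C^{-1}q[u]-CK^2\leq\en[u]\leq Cq[u]+CK^2.
\end{equation}
The next estimate does not depend on boundary conditions.

\begin{Lemma}\label{l:ap}
Let $B\Subset B'$ be concentric balls, $K\geq1$, $s\geq0$, and $\cE(u)=\int\big(\frac12(u+\Delta u)^2+W(u)\big)+\mathcal{R}(u)$. Suppose that $u$ satisfies
\[
|\mathcal{R}(u+w)-\mathcal{R}(u)|\leq K\|w\|_{L^1},\qquad \cE(u+w)\geq\cE(u)-s,\qquad\text{for all }w\in H^2_0(B').
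\]
Then $\|u\|_{H^2(B)}^2\leq C(K^2+s)$. If $s=0$, then also $\|u\|_{H^4(B)}+\|u\|_{C^1(B)}\leq CK^3$.
\end{Lemma}
\begin{Proof}
See the appendix.
\end{Proof}

Consequently, if $u$ and $u'$ are minimizers or zero, and $\zeta$ is a cutoff with bounded derivatives, then the energy of $\zeta u+(1-\zeta)u'$ in $B_1(x)$ is at most $CK(x)^p$ in modulus. Gluing minimizers along the boundary of a cube of side $L$ thus costs at most $CL^{d-1}$ in expectation.

\paragraph{Periodic problems with a source.}
Fix an observable $\Phi$ and a wave vector $k$. If $k\neq0$, we choose coordinates with $k=|k|e_1$, write $\lambda=2\pi/|k|$, and only admit $N\in\lambda\N$. If $k=0$, we only admit the phases $\theta\in\{0,\pi\}$ below. Restricting $\omega$ to a cube of side $N$ and periodizing gives a disorder on the torus $\T_N=\R^d/N\Z^d$. For $0\leq t\leq1$, let
\begin{equation}\label{e:src}
\cE_N^\theta(u)=\int_{\T_N}\en[u]+t\int_{\T_N}\cos(k\cdot y+\theta)\,\Phi_u(y)\,\rmd y.
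\end{equation}
The second term, the \emph{source}, is Lipschitz in $L^1$ with constant $Ct$. Hence Lemma \ref{l:ap} applies to minimizers.

We denote the minimum by $F_N^\theta$, a minimizer by $u_N^\theta$, and write $F_N,u_N$ when $t=0$. Minimizers are chosen by a measurable selection, conjugated by an independent uniform translation of $\T_N$. Then $u_N^\theta(y+\cdot)$ has the same law as $u_N^{\theta+k\cdot y}$. The \emph{response} to the source is
\[
m_N=\max_\theta\Big(-\E\fint_{\T_N}\cos(k\cdot y+\theta)\,\Phi_{u_N^\theta}(y)\,\rmd y\Big).
\]
For $k\neq0$, the expectation does not depend on $\theta$. Testing $F_N$ with $u_N^\theta$ gives
\begin{equation}\label{e:resp}
\E F_N^\theta\geq\E F_N-tN^dm_N.
\end{equation}

\subsection{From tori to the whole space}

Let $F_N^{\rm D}$ be the minimum of $\int_{Q_N}\en[u]$ over $H^2_0(Q_N)$, and define $e_*=\inf_{N>0}N^{-d}\E F^{\rm D}_N$. This number is finite by \eqref{e:coer}. By isotropy, it does not depend on the orientation of the cubes. Cutting off $u_N$ near $\partial Q_N$ shows that
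\begin{equation}\label{e:low}
\E F_N\geq N^de_*-CN^{d-1}.
\end{equation}

Now let $u$ be any function with $e(u)\leq e_*+1$. By \eqref{e:coer} and the ergodic theorem, $\limsup_R\fint_{B_R}q[u]\leq C$. Put
\[
A_k(x)=\fint_{x+Q_N}\rme^{-\rmi k\cdot y}\Phi_u(y)\,\rmd y,
\]
and let $F_N^\theta(x)$ be the minimum for the torus built from the disorder in $x+Q_N$.

We test this torus problem with $\zeta u$. Here $\zeta$ vanishes within distance $2$ of the boundary of $x+Q_N$, and equals one at distances larger than $3$. The periodized potential agrees with $V$ on the support of $\zeta$, and $V(\cdot,0)=0$. Choosing the best $\theta$, we find
\[
tN^d|A_k(x)|+\min_\theta F_N^\theta(x)\leq\int_{x+Q_N}\en[u]+C\int_{x+\partial}\big(q[u]+K^2\big),
\]
where $\partial$ is a layer of fixed width around $\partial Q_N$. We used the interior elliptic estimate to bound $\nabla u$ in the layer. We average over $x\in B_R$, noting that $\en[u]+CK^2\geq0$, and apply the ergodic theorem to $K^2$ and $\min_\theta F_N^\theta(x)$. On an event of full probability that does not depend on $u$, this yields
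\begin{equation}\label{e:slide}
t\limsup_{R\to\infty}\fint_{B_R}|A_k|\leq e(u)-N^{-d}\,\E\min_\theta F_N^\theta+C/N.
\end{equation}

\begin{Proof}[of Lemma \ref{l:gs}]
Estimates \eqref{e:low} and \eqref{e:slide} with $t=0$ and $N\to\infty$ give $e(u)\geq e_*$. By Lemma \ref{l:ap}, the minimizers for $F_N^{\rm D}$ converge in $H^2_{\rm loc}$ along a subsequence, and the limit is a ground state.

Let $u$ be any ground state, and tile space with cubes of side $N$. Cut $u$ off to zero in $B_{R-2}$, leaving it unchanged outside $B_{R-1}$, and insert Dirichlet minimizers into the cubes contained in $B_{R-2}$. The transition layer carries energy at most $C\int_{B_{R+1}\setminus B_{R-3}}K^p=\mathrm{o}(R^d)$. Minimality of $u$ and the ergodic theorem give $e(u)\leq N^{-d}\E F_N^{\rm D}$. It remains to let $N$ run through a minimizing sequence.
\end{Proof}

\begin{Proposition}[Response bounds order]\label{p:tr}
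Fix $\Phi$, $k$, $\gamma>0$, and source strengths $t=t_N\in[N^{-1/4},1]$. For each sufficiently large admissible $N$ there is a neighborhood $\mathcal U$ of $k$ such that, almost surely, for all $u$ with $e(u)\leq e_*+1$ and all $k'\in\mathcal U$,
\[
\beta(k',\Phi_u)\leq\frac{e(u)-e_*}{t_N}+m_N+\gamma.
\]
\end{Proposition}
\begin{Proof}
The Efron-Stein inequality \cite{blm} bounds the variance of a function of independent variables by half the sum of the mean square changes under resampling one variable. Divide $\T_N$ into cubes of side between $1$ and $2$. By Lemma \ref{l:ap}, resampling $\omega$ in one of them changes $F_N^\theta$ by a quantity with bounded second moment. Hence $\mathrm{Var}\,F_N^\theta\leq CN^d$.

Also, $F_N^\theta$ is Lipschitz in $\theta$, with a constant of mean at most $CtN^d$. Using $n\approx N^{1/8}$ equally spaced phases, or just $0$ and $\pi$ if $k=0$, we obtain
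\[
\E\min_\theta F_N^\theta\geq\min_\theta\E F_N^\theta-CnN^{d/2}-CtN^d/n\geq\min_\theta\E F_N^\theta-CtN^{d-1/8}.
\]
Together with \eqref{e:resp}--\eqref{e:slide}, this bounds $\limsup_R\fint_{B_R}|A_k|$ by $(e(u)-e_*)/t_N+m_N+CN^{-1/8}$.

The averages of $A_{k'}$ and of $\rme^{-\rmi k'\cdot y}\Phi_u$ over $B_\ell(x)$ differ by a boundary term whose mean over $x$ is $\rmO(N/\ell)$. Moreover, $|A_{k'}(x)|\leq|A_k(x)|+CN|k-k'|\fint_{x+Q_N}|\Phi_u|$. Therefore
\[
\beta(k',\Phi_u)\leq\limsup_{R\to\infty}\fint_{B_R}|A_k|+CN|k-k'|,
\]
and the claim follows.
\end{Proof}

\subsection{Slow deformations}

Let $d\geq2$ and $k\neq0$. Choose a divergence-free field $\mathbf v\in C_c^\infty(Q_4;\R^d)$ with $\mathbf v=e_1$ on $Q_2$. Let $\psi_r$ be the flow of $\mathbf v(\cdot/L)$ at time $r$, where $|r|\leq\lambda$, $L\geq L_0$ is large, and $N\geq10L$. It preserves volume, is the translation by $re_1$ on $Q_L$, and is the identity outside $Q_{4L}$. By scaling,
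\begin{equation}\label{e:psi}
|\partial_r^jD\psi_r|+|\partial_r^jD^2\psi_r|\leq CL^{-j},\qquad j=1,2.
\end{equation}

We add a deterministic perturbation $h$ to the disorder. Under Hypothesis \ref{h:p}, $h$ is a set of marked points in $Q_L$, with a bounded number of them in each unit ball, and $\psi_rh$ is obtained by moving the points and keeping the marks. Under Hypothesis \ref{h:g}, $h$ is a function on $\T_N$ with $\eps|h|\leq1$, and $\psi_rh=h\circ\psi_r^{-1}$. In both cases Lemma \ref{l:ap} applies with $K$ increased by a constant.

\begin{Lemma}\label{l:def}
We have
\[
\E F_N^\theta(\omega+\psi_rh)+\E F_N^\theta(\omega+\psi_{-r}h)-2\,\E F_N^\theta(\omega+h)\leq C(L^{d-2}+tL^d).
\]
\end{Lemma}
\begin{Proof}
Since $\psi_r$ preserves volume, $\psi_r\omega$ has the law of $\omega$. We may therefore replace $\omega+\psi_{\pm r}h$ by $\psi_{\pm r}(\omega+h)$. Let $u$ be the minimizer for $\omega+h$, and use $u\circ\psi_{\pm r}^{-1}$ as competitors. The source changes by at most $CtL^d$ in expectation. We write the other terms in the variable $y=\psi_r^{-1}(x)$ and estimate their second differences in $r$.

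The term $\int W(u)$ does not change. The Laplacian becomes a second-order operator whose coefficients obey \eqref{e:psi}. The second $r$-derivative of the quadratic term is thus at most $CL^{-2}\|u\|^2_{H^2(Q_{4L})}$.

Under Hypothesis \ref{h:p}, the impurity at $x_j$ contributes
\[
\eps\int \big[G^j(\psi_r(y)-\psi_r(x_j),u(y))-G^j(\psi_r(y)-\psi_r(x_j),0)\big]\rmd y.
\]
Only $|y-x_j|\leq2$ matters. By \eqref{e:psi}, the second $r$-derivative is $\rmO(L^{-2})$, and it vanishes unless $x_j\in Q_{5L}$.

Under Hypothesis \ref{h:g}, the disorder contributes $\eps\int\langle\xi+h,\rho(\psi_r(y)-\psi_r(\cdot))\rangle u(y)\,\rmd y$. The second difference of the kernel is $\rmO(L^{-2})$, is supported in $B_2(y)$, and vanishes unless $y\in Q_{5L}$. Its pairing with $\eps(\xi+h)$ has second moment $\rmO(L^{-4})$, and we apply the Cauchy-Schwarz inequality.

By Lemma \ref{l:ap}, each of these contributions has expectation at most $CL^{d-2}$.
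\end{Proof}

\section{Insertion energies and local statistics}\label{s:4}

In this section we assume Hypothesis \ref{h:p}. We compare two sequences $\cE_N^\pm$ of functionals \eqref{e:src} with the same disorder, the same $\Phi$ and $k$, and source strengths $t_N^\pm\to0$. Their minima and minimizers are $F_N^\pm$ and $u_N^\pm$. We assume one of the following.
\begin{itemize}
\item[(A)] $d\leq2$. The phases $\theta_\pm$ and the strengths $t_N^\pm$ are otherwise arbitrary.
\item[(B)] $d\in\{3,4\}$, $k\neq0$, and $t_N^+=t_N^-$, so that only the phases differ.
\end{itemize}
Our aim is Proposition \ref{p:law}, which says that $u_N^+$ and $u_N^-$ have asymptotically the same local law.

\subsection{Equality of insertion energies}

For a potential $P(x,u)$, let $\|P\|=\int\sup_u|P(x,u)|\,\rmd x$. Let $\mathcal P$ consist of the potentials with bounded support in $x$ that are limits of functions in $C_c(\R^d\times\R)$ in this norm. The \emph{insertion energy} is
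\[
I_N^\pm(P)=\inf_u\Big(\cE_N^\pm(u)+\int P(x,u(x))\,\rmd x\Big)-F_N^\pm.
\]
Clearly $|I_N^\pm(P)-I_N^\pm(P')|\leq\|P-P'\|$.

\begin{Proposition}\label{p:ins}
For every $P\in\mathcal P$, we have $\E\big[I_N^+(P)-I_N^-(P)\big]\to0$ as $N\to\infty$.
\end{Proposition}

The proof occupies the rest of this subsection. Write $Z_N=F_N^+-F_N^-$.

\paragraph{Clusters.}
By a partition of unity and the density of the span of the $G_n$, we can approximate $P$ by a finite sum $\eps\sum_{i=1}^ma_iG_{n_i}(x-y_i,u)$. Repeating terms, we may assume $|a_i|\leq1$. The $i$-th term is the potential of a marked point in $\R^d\times\mathrm{O}(d)\times[-1,1]^\N$. A small neighborhood $\mathcal A_i$ of this point has positive and finite intensity.

Let the \emph{cluster} $h$ consist of $m$ independent marked points, drawn from the normalized intensity measures on the $\mathcal A_i$. If these sets are small, the potential $P_h$ of the cluster is surely close to $P$. Since $Z_N(\omega+h)-Z_N(\omega)=I_N^+(P_h)-I_N^-(P_h)$, it suffices to prove that $\E Y_N\to0$, where
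\[
Y_N(\omega)=\E_h\big[Z_N(\omega+h)\big]-Z_N(\omega),\qquad |Y_N|\leq C.
\]

By the multivariate Mecke formula \cite[Theorem 4.4]{lp}, the law of $\omega+h$ has a density $1+\chi$ with respect to the law of $\omega$. This density is a constant times the number of $m$-tuples of distinct points of $\omega$ in $\mathcal A_1\times\cdots\times\mathcal A_m$. Thus $\E\chi=0$ and $\varsigma^2:=\E\chi^2\in(0,\infty)$.

Choose $M$ so large that the cluster and its potential lie in the interior of $Q_M$, with $M\in\lambda\N$ if $k\neq0$. Then $Z_N$ is invariant under translations of $\omega$ by $M\Z^d$. Let $\Lambda=M\Z^d\cap Q_{L-M}$ and $n=|\Lambda|$, so that $n$ is comparable to $L^d$. For $S\subset\Lambda$, let $h_S$ be the union of independent copies of $h$, translated to the points of $S$.

\paragraph{Many clusters have little effect.}
We claim that there is $C_*$, independent of $L$ and $S$, such that for large $L$
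\begin{equation}\label{e:upper}
\limsup_{N\to\infty}\big|\E Z_N(\omega+h_S)-\E Z_N(\omega)\big|\leq C_*n^{1/2}.
\end{equation}

In case (A), let $u$ minimize $\cE_N^+$ for $\omega$, and let $u'$ minimize $\cE_N^-$ for $\omega+h_S$. Take a cutoff $\zeta$ that equals one on $Q_L$ and vanishes outside $Q_{L+2}$. Test $F_N^+(\omega+h_S)$ with $\zeta u'+(1-\zeta)u$, and test $F_N^-(\omega)$ with $\zeta u+(1-\zeta)u'$. The integrals of $\en$ over $Q_L$ and over the complement of $Q_{L+2}$ cancel against those of $u$ and $u'$. Hence
\[
\E Z_N(\omega+h_S)-\E Z_N(\omega)\leq CL^{d-1}+C(t_N^++t_N^-)L^d.
\]
Exchanging $+$ and $-$ gives the opposite bound. Since $d-1\leq d/2$, this proves \eqref{e:upper}.

In case (B), translation invariance gives $\E Z_N(\omega)=0$. It also shows that the continuous, $2\pi$-periodic function $f(\theta)=\E F_N^\theta(\omega+h_S)$ satisfies $f(\theta+|k|r)=\E F_N^\theta(\omega+\psi_rh_S)$. Let $\theta$ be a minimum point of $f$. For $|r|\leq\lambda$, Lemma \ref{l:def} gives
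\[
f(\theta+|k|r)-f(\theta)\leq f(\theta+|k|r)+f(\theta-|k|r)-2f(\theta)\leq C(L^{d-2}+t_N^+L^d).
\]
This bounds the oscillation of $f$, and hence $|\E Z_N(\omega+h_S)|=|f(\theta_+)-f(\theta_-)|$. Since $d-2\leq d/2$, we again obtain \eqref{e:upper}.

\paragraph{The effects of dilute clusters add up.}
Let $\chi_z$ be the translate of $\chi$ to $z\in M\Z^d$. For finite $S$ and large $N$, put
\[
\chi_S=\prod_{z\in S}\chi_z,\qquad c_N(S)=\E[Z_N\chi_S].
\]
The $\chi_z$ are independent, so the $\varsigma^{-|S|}\chi_S$ are orthonormal. The coefficient $c_N(S)$ is invariant under translations of $S$. If $0\notin S$, then $c_N(S\cup\{0\})=\E[Y_N\chi_S]$. In particular, $c_N(\{0\})=\E Y_N$.

Take any subsequence along which $\E Y_N$ converges. Pass to a further one along which $c_N(S)\to c(S)$ for all finite $S\neq\emptyset$. Bessel's inequality gives
\begin{equation}\label{e:bessel}
\sum_{S\not\ni0}\varsigma^{-2|S|}c(S\cup\{0\})^2\leq C.
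\end{equation}

Fix $\alpha>0$ and average \eqref{e:upper} over random sets $S$ that contain each point of $\Lambda$ independently with probability $\tau=\alpha n^{-1/2}$. The law of $\omega+h_S$ then has density $\prod_{z\in\Lambda}(1+\tau\chi_z)$, so that
\begin{equation}\label{e:exp}
\Big|\sum_{\emptyset\neq S\subset\Lambda}\tau^{|S|}c(S)\Big|\leq C_*n^{1/2}.
\end{equation}
Singletons contribute $n\tau\,c(\{0\})$. The larger sets contribute at most $n\tau\max_{z\in\Lambda}r_z$, where
\[
r_z=\sum_{\emptyset\neq S\subset(\Lambda-z)\setminus\{0\}}\tau^{|S|}\,|c(S\cup\{0\})|.
\]
For any finite family $\mathcal F$ of sets not containing $0$, the Cauchy-Schwarz inequality gives
\[
r_z\leq\tau\sum_{S\in\mathcal F}|c(S\cup\{0\})|+(1+\tau^2\varsigma^2)^{n/2}\Big(\sum_{S\notin\mathcal F,\ S\not\ni0}\varsigma^{-2|S|}c(S\cup\{0\})^2\Big)^{1/2}.
\]
Here $(1+\tau^2\varsigma^2)^{n/2}\leq\rme^{\alpha^2\varsigma^2/2}$. By \eqref{e:bessel}, we conclude that $\max_zr_z\to0$ as $L\to\infty$. Dividing \eqref{e:exp} by $n^{1/2}$, we find $\alpha|c(\{0\})|\leq C_*$. Since $\alpha$ is arbitrary, $c(\{0\})=0$. This proves Proposition \ref{p:ins}.

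\subsection{Near-minimizers agree locally}

We drop the indices $N$ and $\pm$ where they are not needed, and write $X(u)=\cE(u)-F\geq0$ for the excess energy. Let $\Psi$ be an observable with $|\Psi|\leq1$ that depends only on the restriction of $u$ to a ball $D$. Put
\[
\osc_N(s)=\sup\big\{|\Psi(u)-\Psi(u')|\;:\;X(u),X(u')\leq s\big\}.
\]

\begin{Lemma}\label{l:weg}
We have $\lim_{s\to0}\limsup_{N\to\infty}\E\,\osc_N(s)=0$.
\end{Lemma}
\begin{Proof}
The ball $D$ may be free of impurities, so we use the impurity $x_1$ closest to the origin. Fix $\gamma>0$. Choose $R$ with $D\subset B_R$, and then $n_*$, such that with probability at least $1-\gamma$ we have $x_1\in B_R$ and there are at most $n_*$ impurities in $B_{R+5}$. Call this the good event. It depends on the positions only. Let
\[
J_n(u)=\eps\int\big[G_n(O_1(x-x_1),u(x))-G_n(O_1(x-x_1),0)\big]\rmd x.
\]

\emph{The $J_n$ are almost constant on near-minimizers.} With all other variables fixed, $F$ is a concave function of $a=a_{1n}\in\R$ with Lipschitz constant at most $C$. If $X(u),X(u')\leq s$ and $r>0$, then
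\[
F(a+r)\leq F(a)+s+rJ_n(u),\qquad F(a-r)\leq F(a)+s-rJ_n(u').
\]
Therefore $r(J_n(u')-J_n(u))\leq2s+2F(a)-F(a+r)-F(a-r)$. The second difference has integral at most $Cr^2$ over $a\in[-1,1]$, since $F'$ is monotone and bounded. Taking $r=\sqrt s$, we see that the oscillation of $J_n$ over $\{X\leq s\}$ has expectation at most $C\sqrt s$ on the good event.

\emph{The $J_n$ control $\Psi$.} We claim that there is a deterministic $m\in\N$ with the following property on the good event. If the numbers $t$, $X(u)$, $X(u')$, and $|J_n(u)-J_n(u')|$ for $n\leq m$ are all at most $1/m$, then $|\Psi(u)-\Psi(u')|\leq\gamma$.

Otherwise, take a counterexample $u_m,u_m'$ for every $m$. Along a subsequence, the impurities in $B_{R+5}$ converge, since their number is bounded and the marks lie in a compact space. By Lemma \ref{l:ap}, we may also assume that $u_m\to\bar u$ and $u_m'\to\bar u'$ weakly in $H^2(B_{R+2})$ and strongly in $L^4$.

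For a test function $w$, the inequality $\cE(u_m+w)-\cE(u_m)\geq-1/m$ is affine in $\Delta u_m$ and passes to the limit. The same holds for $u_m'$. Thus $\bar u$ and $\bar u'$ are stationary solutions of the same equation \eqref{e:sh} in $B_{R+2}$, and they are of class $C^4$ by elliptic regularity. Moreover, $J_n(\bar u)=J_n(\bar u')$ for all $n$, where $J_n$ now refers to the limiting impurity. By density of the span of the $G_n$, it follows that $\bar u=\bar u'$ on $B_1(x_1)$.

The vector $\mathbf w=(\bar u-\bar u',(1+\Delta)(\bar u-\bar u'))$ satisfies $|\Delta\mathbf w|\leq C|\mathbf w|$ in $B_{R+1}$. A $C^2$-solution of such an inequality in a ball that vanishes on an open subset vanishes identically \cite{aron}. So $\bar u=\bar u'$ on $D$, a contradiction.

Combining the two steps with Markov's inequality, we find $\E\,\osc_N(s)\leq3\gamma+Cm^2\sqrt s$ for $s\leq1/m$ and large $N$.
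\end{Proof}

\subsection{A switch made of impurities}

Fix concentric balls $D\Subset D'\Subset D''$, and write $K=K_{D''}$. The cost of prescribing a pattern $w\in H^2(D)$ is
\[
\cC(w)=\inf\{X(u)\;:\;u=w\text{ on }D\}.
\]
Extending $w-u_N$ to an element of $H^2_0(D')$ and using Lemma \ref{l:ap}, we obtain
\begin{equation}\label{e:cost}
\cC(w)\leq CK^p\big(\|w-u_N\|_{H^2(D)}+\|w-u_N\|_{H^2(D)}^4\big),\qquad \cC(0)\leq CK^p.
\end{equation}

\begin{Lemma}[Switch]\label{l:sw}
Let $w_1=0,w_2,\ldots,w_m$ be smooth functions such that, for $i\neq j$, the function $w_i-w_j$ and its gradient have no common zero in $\overline D$. Let $s_1,\ldots,s_m\in\R$, and put
\[
T_N^\pm=\min_j\big(\cC_N^\pm(w_j)+s_j\big).
\]
Then $\E[T_N^+-T_N^-]\to0$.
\end{Lemma}
\begin{Proof}
\emph{No switching at crossings.} Suppose that $w\in H^2(D)$ satisfies $w(x)\in\{w_1(x),\ldots,w_m(x)\}$ almost everywhere. We claim that $w=w_j$ on $D$ for a single $j$.

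Indeed, $\nabla w=\nabla w_j$ almost everywhere on $\{w=w_j\}$. So the $H^1$-map $(w,\nabla w)$ agrees at almost every point with one of the maps $(w_j,\nabla w_j)$. By assumption, these stay at distance at least some $c>0$ from each other. For each $j$, the $H^1$-function $\min\{c,|(w-w_j,\nabla w-\nabla w_j)|\}$ thus takes only the values $0$ and $c$. It is therefore constant, which proves the claim.

\emph{The potential.} Choose a small ball $B\subset D$ such that the sets $w_j(\overline B)$ are disjoint. Choose $\phi\in C_c(\R)$ equal to $s_j/|B|$ on $w_j(\overline B)$. For $\Gamma>0$, define
\[
P_\Gamma(x,u)=\Gamma\,1_D(x)\min\{1,|u-w_1(x)|,\ldots,|u-w_m(x)|\}+1_B(x)\phi(u).
\]
Since $P_\Gamma-\Gamma1_D\in\mathcal P$, Proposition \ref{p:ins} applies to $P_\Gamma$. Testing with functions that equal $w_j$ on $D$, we find
\[
-C\leq I(P_\Gamma)\leq T\leq\cC(0)+s_1\leq CK^p.
\]
As $K$ has all moments, it suffices to prove the following. For each $K_0$, we have $T-I(P_\Gamma)\to0$ as $\Gamma\to\infty$, uniformly over all $N$ and all realizations with $K\leq K_0$.

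\emph{Uniform convergence.} Suppose that this fails. Then there are $\gamma>0$, numbers $\Gamma_i\to\infty$, functionals with $K\leq K_0$, and functions $v_i$ such that
\begin{equation}\label{e:contra}
X_i(v_i)+\int P_{\Gamma_i}(x,v_i)\leq T_i-\gamma.
\end{equation}
The right-hand side is bounded, and so is $X_i(v_i)$. By Lemma \ref{l:ap}, we may assume that $v_i\to\bar v$ weakly in $H^2(D')$ and strongly in $H^1\cap L^4$. Since $\Gamma_i\to\infty$, the limit takes values in $\{w_1(x),\ldots,w_m(x)\}$ almost everywhere in $D$. By the first step, $\bar v=w_j$ on $D$ for some $j$. Therefore $\liminf\int P_{\Gamma_i}(x,v_i)\geq s_j$.

Let $\zeta\in C_c^\infty(D')$ satisfy $0\leq\zeta\leq1$ and $\zeta=1$ on $D$, and put $\tilde v_i=\zeta\bar v+(1-\zeta)v_i$. Then
\[
(1+\Delta)\tilde v_i=\zeta(1+\Delta)\bar v+(1-\zeta)(1+\Delta)v_i+\mathrm{o}(1)\quad\text{in }L^2.
\]
We use convexity of the square and weak lower semicontinuity of $\int\zeta|(1+\Delta)v|^2$. They show that the quadratic part of the energy of $\tilde v_i$ exceeds that of $v_i$ by at most $\mathrm{o}(1)$. The other parts differ by $\mathrm{o}(1)$, because $\tilde v_i-v_i\to0$ in $L^4$ and $K\leq K_0$. Since $\tilde v_i=w_j$ on $D$,
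\[
T_i\leq X_i(\tilde v_i)+s_j\leq X_i(v_i)+\int P_{\Gamma_i}(x,v_i)+\mathrm{o}(1),
\]
which contradicts \eqref{e:contra}.
\end{Proof}

\begin{Proposition}[Equality of local laws]\label{p:law}
For every observable $\Psi$, we have $\E\Psi(u_N^+)-\E\Psi(u_N^-)\to0$.
\end{Proposition}
\begin{Proof}
By truncation and Lemma \ref{l:ap}, we may assume that $|\Psi|\leq1$. Let $\Psi$ depend only on $u|_D$, and fix $s,\gamma\in(0,1)$. We will apply Lemma \ref{l:sw} with $s_j=s\Psi(w_j)$.

Whatever the $w_j$ are, $T_N^+\leq\cC_N^+(0)+1\leq CK^p$. Choose $K_0$ so large that $\E[(CK^p+1)1_{K>K_0}]\leq\gamma$. On $\{K\leq K_0\}$, Lemma \ref{l:ap} confines $u_N^+|_D$ to a fixed compact subset of $H^2(D)$. Let $w_2,\ldots,w_m$ be a fine net of smooth functions for this set. By Sard's theorem, we can add small constants to them so that Lemma \ref{l:sw} applies. If the net is fine enough, \eqref{e:cost} gives $T_N^+\leq s\Psi(u_N^+)+\gamma$ on $\{K\leq K_0\}$. Hence
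\[
\E T_N^+\leq s\,\E\Psi(u_N^+)+2\gamma.
\]
On the other hand, a function with $X^-(u)>2s$ satisfies $X^-(u)+s\Psi(u)>s\geq s\Psi(u_N^-)$. Therefore
\[
T_N^-\geq\inf_u\big(X^-(u)+s\Psi(u)\big)\geq s\Psi(u_N^-)-s\,\osc_N^-(2s).
\]
Lemma \ref{l:sw} now yields
\[
\limsup_{N\to\infty}\E\big[\Psi(u_N^-)-\Psi(u_N^+)\big]\leq\frac{2\gamma}{s}+\limsup_{N\to\infty}\E\,\osc^-_N(2s).
\]
We let $\gamma\to0$, and then $s\to0$ using Lemma \ref{l:weg}. Exchanging $+$ and $-$ completes the proof.
\end{Proof}

\section{Impurities at positive density}\label{s:5}

By Proposition \ref{p:tr}, it remains to estimate the response $m_N$. We will also use that, if $e(u)\leq e_*+1$ and $f\in C_c(\R^d)$, then
\begin{equation}\label{e:conv}
\beta(k,f*u)=|\hat f(k)|\,\beta(k,u).
\end{equation}
Indeed, the corresponding averages over $B_\ell(x)$ differ by boundary terms of mean $\rmO(1/\ell)$.

\subsection{Proof of Theorem \ref{t:1}}

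By Lemma \ref{l:ap}, the laws of the periodically extended minimizers $u_N$ are tight in $C^1(\R^d)$, with bounded local moments. Let $\nu$ be their limit along a subsequence, to which we restrict $N$. It is translation invariant.

Given $\Phi$, consider \eqref{e:src} with the observable $\Phi-\nu(\Phi)$, with $k=0$, and with $t_N=N^{-1/4}$. Proposition \ref{p:law}, in case (A) with $t_N^-=0$, gives $\E\Phi(u_N^\theta)\to\nu(\Phi)$ for $\theta\in\{0,\pi\}$. This means that $m_N\to0$. Apply Proposition \ref{p:tr} with $\gamma=\eta/3$ and with $N$ so large that $m_N\leq\eta/3$. We obtain \eqref{e:t1} with $\delta=\min\{1,t_N\eta/3\}$.

By Lemma \ref{l:gs}, it follows that almost surely $\fint_{B_R}\Phi_u\to\nu(\Phi)$ for all ground states $u$ and all $\Phi$ in a given countable family. We take the family $\cos\langle f,u\rangle$, $\sin\langle f,u\rangle$, with $f$ in a countable dense set. It determines measures on $C^1(\R^d)$. The empirical measures of a ground state are tight, by Lemma \ref{l:ap} and the ergodic theorem. Hence they converge to $\nu$.

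Finally, if $u$ is a ground state for $V$ and $O$ is orthogonal, then $u(O\,\cdot)$ is a ground state for $V(O\,\cdot,\cdot)$. This potential has the same law as $V$. Since the limit $\nu$ is deterministic, it is invariant under $O$.

\subsection{Proof of Theorem \ref{t:2}}

Fix $k\in\Sigma$ and take $t_N=N^{-1/4}$. Since $u_N^0(y+\cdot)$ has the law of $u_N^{k\cdot y}$,
\[
m_N=-\frac1{2\pi}\int_0^{2\pi}\cos\theta\;\big(\E\Phi(u_N^\theta)-\E\Phi(u_N^0)\big)\,\rmd\theta.
\]
The integrand is bounded, and it tends to zero for every $\theta$ by Proposition \ref{p:law}. Thus $m_N\to0$. As before, Proposition \ref{p:tr} provides $\delta>0$ and a neighborhood of $k$ on which the claim holds. Finitely many such neighborhoods cover $\Sigma$. The statement on ground states follows from \eqref{e:conv}, using countably many $\Sigma$, $\eta$, and linear $\Phi$.

\subsection{Proof of Theorem \ref{t:3}}

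Here the source is itself a shift of the noise. We compare response and fluctuations, in the spirit of the Schwartz-Soffer inequality \cite{ss}. Constants are uniform in $k\in\Sigma$ and $\eps\leq1$.

Take $\Phi(u)=\langle\rho,u\rangle$, so that $\Phi_u=\rho*u$, and let $\sigma(y)=\cos(k\cdot y)$. Adding the source with $\theta=0$ is the same as replacing $\xi$ by $\xi+h$, where $h=t\sigma/\eps$. For $L\geq L_0$, we choose
\[
t=\eps^{1/2}L^{-1-d/4},\qquad\kappa:=\frac{tL^{d/2}}{\eps}=\frac1{tL^2}=\eps^{-1/2}L^{-(4-d)/4},
\]
and we assume that $\kappa\leq1$. Note that $1/L\leq\kappa$.

Let $\sigma^\pm=\sigma\circ\psi_{\pm\lambda/2}^{-1}$ and $h^\pm=t\sigma^\pm/\eps$. Let $U$ and $U^\pm$ be the convolutions with $\rho$ of the selected minimizers for the noises $\xi+h$ and $\xi+h^\pm$. Testing $F_N(\xi+h)$ with the latter minimizers gives
\[
F_N(\xi+h^\pm)-F_N(\xi+h)\geq t\langle\sigma^\pm-\sigma,U^\pm\rangle.
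\]

The functions $\sigma^\pm-\sigma$ are supported in $Q_{4L}$, so $\|h^\pm-h\|_{L^2}\leq C\kappa$. By the Cameron-Martin formula, the law of $\xi+h^\pm$ has a density with respect to that of $\xi+h$. Its variance is $\exp(\|h^\pm-h\|_{L^2}^2)-1\leq C\kappa^2$. By Lemma \ref{l:ap}, $\langle\sigma^\pm-\sigma,U\rangle$ has second moment at most $CL^{2d}$. The Cauchy-Schwarz inequality therefore gives
\[
\big|\E\langle\sigma^\pm-\sigma,U^\pm\rangle-\E\langle\sigma^\pm-\sigma,U\rangle\big|\leq C\kappa L^d.
\]
Combining this with Lemma \ref{l:def}, applied without source, we find
\begin{equation}\label{e:key}
\langle\sigma^++\sigma^--2\sigma,\E U\rangle\leq CL^{d-2}/t+C\kappa L^d\leq C\kappa L^d.
\end{equation}

Next, $\sigma^\pm(y)=\cos(k\cdot y\mp\pi\mathbf v_1(y/L))+\rmO(1/L)$. Hence, on $Q_{4L}$,
\[
\sigma^++\sigma^--2\sigma=-2\big(1-\cos\pi\mathbf v_1(y/L)\big)\sigma+\rmO(1/L).
\]
The function $\sigma\,\E U$ is bounded, depends only on $y_1$, has period $\lambda$, and has mean $-m_N$. The left-hand side of \eqref{e:key} thus equals $2c_0m_NL^d+\rmO(L^{d-1})$, with $c_0=\int(1-\cos\pi\mathbf v_1)>0$. We conclude that $m_N\leq C\kappa$ for all large $N$.

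We apply Proposition \ref{p:tr} with constant $t$ and $\gamma=\kappa$, cover $\Sigma$ by finitely many neighborhoods, and use \eqref{e:conv}. Write $\delta=e(u)-e_*$. Almost surely, for all $u$ with $\delta\leq1$, all $k\in\Sigma$, and all dyadic $L\geq L_0$ with $\kappa\leq1$,
\[
\beta(k,u)\leq C\kappa\,(1+L^2\delta).
\]
If $\delta=0$, we let $L\to\infty$. Otherwise we take $\delta^{-1/2}\leq L<2\delta^{-1/2}$ and obtain
\[
\beta(k,u)\leq C\eps^{-1/2}\delta^{(4-d)/8}.
\]
If this choice has $L<L_0$ or $\kappa>1$, then $\eps^{-1/2}\delta^{(4-d)/8}\geq c$, and the same bound follows from $\beta(k,u)\leq C$. Solving for $\delta$ proves the theorem.

\section{Discussion}\label{s:6}

A single weak impurity shifts the phase and the wavenumber of a striped pattern \cite{jsw}. We have shown that any positive density of generic impurities removes the translational order of ground states in all physical dimensions. In the plane, it leaves exactly one state at the level of local statistics. The argument identifies a state from its insertion energies, and it replaces the comparison principle by the rigidity of $H^2$-functions at transverse crossings.

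The results have limits. They concern states of nearly minimal energy, and they do not exclude ordered equilibria of higher energy, in which the flow \eqref{e:sh} may well get trapped. Theorem \ref{t:1} gives uniqueness of the statistics, not of the ground state. Theorems \ref{t:1} and \ref{t:2} give no rates, and their proofs use the density of the shapes $G_n$. In particular, we do not prove isotropy under purely additive forcing.

We also do not prove that the dimensions or the exponent in Theorem \ref{t:3} are optimal. Stripes in an isotropic medium are softer than crystals in the transverse directions, and they are expected to lose translational order on shorter scales \cite{rt}. Whether their orientation survives weak impurities in three dimensions is, in our view, the most interesting question left open.

\section{Appendix}

We prove Lemma \ref{l:ap}. Let $\zeta\in C_c^\infty(B')$ satisfy $0\leq\zeta\leq1$ and equal one on a concentric ball strictly larger than $B$. We compare $u$ with $\tilde u=(1-\frac14\zeta^8)u$. Writing $a=(1+\Delta)u$, we have $(1+\Delta)(\zeta^8u)=\zeta^8a+r$ with $|r|\leq C(\zeta^7|\nabla u|+\zeta^6|u|)$. Young's inequality gives
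\[
\tfrac12\big((1+\Delta)\tilde u\big)^2-\tfrac12a^2\leq-\tfrac18\zeta^8a^2+C\big(\zeta^6|\nabla u|^2+\zeta^4u^2\big),\qquad W(\tilde u)-W(u)\leq\zeta^8(C-cu^4).
\]
Integrating by parts, we find for any $\gamma>0$ that
\[
\int\zeta^6|\nabla u|^2=\int\Big(-\zeta^6u\Delta u+\tfrac12u^2\Delta(\zeta^6)\Big)\leq\gamma\int\zeta^8a^2+C_\gamma\int\zeta^4u^2.
\]
The terms $\zeta^4u^2$ and $K\zeta^8|u|$ are bounded by $\gamma\zeta^8u^4+C_\gamma K^2$. Altogether,
\[
-s\leq\cE(\tilde u)-\cE(u)\leq-c\int\zeta^8(a^2+u^4)+CK^2,
\]
and the interior estimate for the Laplacian gives the $H^2$-bound.

If $s=0$, minimality shows that the distribution $f=(1+\Delta)^2u+W'(u)$ satisfies $|\langle f,w\rangle|\leq K\|w\|_{L^1}$ for all test functions $w$ in $B'$. Thus $|f|\leq K$. Since $H^2\subset L^6$ for $d\leq4$, the function $(1+\Delta)^2u$ has $L^2$-norm at most $CK^3$ on a ball between $B$ and $B'$. Interior regularity and the compact embedding $H^4(B)\subset C^1(\overline B)$ complete the proof.

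\end{document}
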